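\documentclass[11pt]{amsart}

\usepackage[square,compress,comma,numbers,sort]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\sprod}[1]{\langle#1\rangle}
\newcommand{\QED}{\hfill$\Box$}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Pandemic-type failures: a short proof]{A Short Proof of the Asymptotics of Pandemic-type Failures in Brownian Risk Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:} A pandemic-type failure of a $d$-dimensional Brownian risk model occurs when at least $k$ of its components are ruined at the same moment. D\c{e}bicki, Hashorva and Kriukov showed that, for large initial capital, the probability of this event is asymptotically the sum of the simultaneous ruin probabilities of all groups of $k$ components. We give a short proof of their theorem, under the same assumptions and with an exponentially small relative error. Both the finite and the infinite time horizon follow from one observation: among the paths that ruin some group, a path of least energy cannot ruin two groups, because it would be orthogonal to itself. No optimisation problem has to be solved, and no exact Gaussian asymptotics are needed.

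{\bf Key Words:} Brownian risk model; $k$-out-of-$d$ failure; simultaneous ruin; union bound; Schilder's theorem.

{\bf AMS Classification:} Primary 60G15; secondary 60F10, 60G70

\section{Introduction}

Consider $d$ portfolios whose reserves at time $t\ge 0$ are the components of
$$\vk R(t,\vk u)=\vk u+\vk c t-\vk W(t),\qquad \vk W(t)=\Gamma\vk B(t).$$
Here $\vk u,\vk c\in\R^d$ collect the initial capitals and the premium rates, $\vk B$ is a standard Brownian motion in $\R^d$, and the $d\times d$ matrix $\Gamma$ is non-singular. Thus $\Sigma=\Gamma\Gamma^\top$ is positive definite. This Brownian risk model is the diffusion limit of multivariate insurance models, see \cite{DMSW}.

Vectors are printed in bold, and inequalities between them are read in each component. We write $\vk x_\II=(x_i)_{i\in\II}$.

Fix a positive integer $k\le d$. A subset of $\{1,\ldots,d\}$ with $k$ elements will be called a \emph{group}. The letters $\II,\JJ$ always denote groups, and $N=\binom dk$ is the number of groups. The probability that at least $k$ portfolios are ruined together at some moment of $[S,T]$ is
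\begin{equation}\label{psik}
\psi_k(S,T,\vk u)=\pk{\exists t\in[S,T],\ \exists\II:\ \vk W_\II(t)-\vk c_\II t>\vk u_\II},
\end{equation}
where $[S,\infty]$ stands for $[S,\infty)$.

For $k=d$, exact asymptotics of \eqref{psik} were found in \cite{DHJR} when $T=\infty$, and in \cite{DHM} when $d=2$ and $T<\infty$. General $k$ was treated by D\c{e}bicki, Hashorva and Kriukov \cite{DHK}. Their main result, \cite[Thm 2.1]{DHK}, says that the union bound over the groups is asymptotically sharp. Later work concerns other Gaussian models \cite{BDK}, uniform bounds \cite{Kri} and random trends \cite{PS}. We know of no proof of that theorem other than the original one. It rests on eleven lemmas, which involve quadratic programming, Lipschitz continuity of its solutions, exact tail asymptotics of Gaussian vectors and Piterbarg's inequality, and it treats the two time horizons by different arguments.

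The proof below uses only logarithmic estimates, in the form of Schilder's classical theorem \cite{Sch}. Large deviations are a familiar way to obtain decay rates in multivariate ruin and queueing problems, see e.g.\ \cite{Col,MvU,DKMR,SF}. Here they give an exact equivalence, because ruining two groups costs \emph{strictly} more energy than ruining one. This strict inequality follows in a few lines from a first variation, without computing either of its sides.

Section 2 states the theorem and the energy inequality, and Section 3 illustrates them. Both are proved in Section 4. To keep the paper self-contained, Section 5 proves the two standard facts that we use, one of which is Schilder's theorem.

\section{Main Results}

We take $\vk u=\vk a u$ with $\vk a\in\R^d$ fixed and $u\to\infty$. The simultaneous ruin probability of the group $\II$ is
$$\psi_\II(S,T,\vk a_\II u)=\pk{\exists t\in[S,T]:\ \vk W_\II(t)-\vk c_\II t\ge\vk a_\II u}.$$
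Replacing $>$ by $\ge$ in \eqref{psik} does not change the probability (see Lemma \ref{strict}), and from now on we use $\ge$. For $0\le S<T'\le T\le\infty$, two union bounds give
\begin{equation}\label{sandwich}
\psi_k(0,T',\vk a u)-\psi_k(0,S,\vk a u)\le\psi_k(S,T,\vk a u)\le\sum_\II\psi_\II(0,T,\vk a_\II u).
\end{equation}
The next statement is \cite[Thm 2.1]{DHK}, with error terms added.

\begin{theo}\label{main}
Let $\Gamma$ be non-singular, let $1\le k\le d$ and let $\vk a,\vk c\in\R^d$.

i) Suppose that $\vk a$ has at most $k-1$ non-positive components. Then for all $0\le S<T<\infty$ there is $\nu>0$ such that
$$\psi_k(S,T,\vk a u)=\bigl(1+O(e^{-\nu u^2})\bigr)\sum_\II\psi_\II(0,T,\vk a_\II u),\qquad u\to\infty.$$

ii) Suppose that each of the vectors $\vk c$ and $\vk a+\vk c t$, $t\ge0$, has at most $k-1$ non-positive components. Then for all $0\le S<\infty$ there is $\nu>0$ such that
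$$\psi_k(S,\infty,\vk a u)=\bigl(1+O(e^{-\nu u})\bigr)\sum_\II\psi_\II(0,\infty,\vk a_\II u),\qquad u\to\infty.$$
\end{theo}

Both parts come from the same deterministic lemma. Fix $L\in(0,\infty)$. Let $\CC$ be the space of continuous paths $\vk f:[0,L]\to\R^d$ with $\vk f(0)=\vk 0$, normed by $\|\vk f\|=\max_{i,t}|f_i(t)|$. Let $\HH\subset\CC$ consist of the absolutely continuous paths with square integrable derivative. It is a Hilbert space, with inner product and \emph{energy}
$$\sprod{\vk f,\vk g}=\int_0^L\vk f'(t)^\top\Sigma^{-1}\vk g'(t)\,dt,\qquad \EE(\vk f)=\tfrac12\sprod{\vk f,\vk f}.$$
For $G\subset\CC$ let $G^\circ$ be its interior in $\CC$, and put
$$r(G)=\inf\{\EE(\vk f):\vk f\in G\cap\HH\},\qquad \inf\emptyset=\infty.$$
Given $\vk b\in\R^d$, we say that a path \emph{ruins the group $\II$ at time $t\in[0,L]$} if
$$\vk f_\II(t)\ge\vk a_\II+\vk b_\II t.$$
Let $F_\II\subset\CC$ be the set of paths that ruin $\II$ at some time, and set
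$$F=\bigcup_\II F_\II,\qquad D=\bigcup_{\II\ne\JJ}(F_\II\cap F_\JJ).$$
All these sets are closed, since $[0,L]$ is compact.

\begin{lem}\label{gap}
If $\vk a+\vk b t$ has at most $k-1$ non-positive components for every $t\in[0,L]$, then
$$0<r(F^\circ)=r(F)<r(D)\le\infty.$$
\end{lem}

\begin{remark}
i) The reduction of Theorem \ref{main} to the event that two groups are ruined, and the rescaling of time by $u$ when $T=\infty$, are as in \cite{DHK}. The case $s=t$ in the proof of Lemma \ref{gap} is a path version of the tangent line argument for Gaussian vectors in \cite[Lem 5.1]{DHK}. In path space the same idea also covers different ruin times, and compactness makes the gap uniform in those times. This is the source of the simplification.

ii) No result of \cite{DHK} is used below. In particular we do not need the asymptotics of the individual terms $\psi_\II$. These are separate results, see \cite[Thm 2.3]{DHK} and \cite{DHJR}, and we do not reprove them.
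\end{remark}

\section{Examples}

The first example makes Theorem \ref{main} explicit, and the second does the same for Lemma \ref{gap}.

{\bf Example 1} ($k=1$ and $T=\infty$): Recall the classical formula
\begin{equation}\label{one}
\pk{\exists t\ge0:\ W_i(t)-\mu t\ge x}=e^{-2\mu x/\Sigma_{ii}},\qquad \mu,x>0.
\end{equation}
For $k=1$ the assumptions of part ii) read $\vk a>\vk 0$ and $\vk c>\vk 0$, and we obtain
$$\psi_1(S,\infty,\vk a u)=\bigl(1+O(e^{-\nu u})\bigr)\sum_{i=1}^d e^{-2a_ic_iu/\Sigma_{ii}}.$$
The correlations affect only the error term. Non-singularity of $\Gamma$ cannot be dropped: if all $d$ reserve processes coincide, the sum equals $d\,\psi_1(0,\infty,\vk a u)$.

{\bf Example 2} (Independent components): Let $\Gamma$ be the identity matrix, $\vk a=(1,\ldots,1)^\top$, $\vk b=\vk 0$, $L=1$ and $k<d$. A component that reaches the level $1$ contributes at least $1/2$ to the energy, with equality for $f_i(t)=t$. A path in $F$ needs $k$ such components, and a path in $D$ needs $k+1$. Hence $r(F)=k/2$ and $r(D)=(k+1)/2$.

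\section{Proofs}

\subsection{Proof of Lemma \ref{gap}}
The sets $K_\rho=\{\vk f\in\HH:\EE(\vk f)\le\rho\}$ are compact in $\CC$. Indeed, a sequence in $K_\rho$ has a subsequence converging weakly in $\HH$, and hence pointwise, to an element of $K_\rho$. The convergence is uniform, because $K_\rho$ is equicontinuous by the Cauchy--Schwarz inequality. Consequently the infimum $r(G)$ is attained whenever $G$ is closed and $r(G)<\infty$.

Put $\vk\ell(t)=(t,\ldots,t)^\top$. A large multiple of $\vk\ell$ lies in $F$, so $r(F)$ is finite and attained. The assumption says that the zero path is not in $F$, so $r(F)>0$. It also shows that no path ruins a group at time $0$. Hence, if $\vk f\in F\cap\HH$ and $\varepsilon>0$, then $\vk f+\varepsilon\vk\ell$ ruins a group with strict inequalities and thus lies in $F^\circ$. Letting $\varepsilon\downarrow0$ gives $r(F^\circ)=r(F)$.

Since $D\subset F$, it remains to exclude $r(D)=r(F)$. Suppose that this equality holds. Then some $\vk f\in D\cap\HH$ minimises the energy over all of $F\cap\HH$. This path ruins a group $\II$ at a time $s$ and a different group $\JJ$ at a time $t$.

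Call $\vk g\in\HH$ \emph{free} if $\vk f+\theta\vk g\in F$ for every $\theta\in\R$. For a free $\vk g$, the function
$$\theta\mapsto\EE(\vk f+\theta\vk g)=\EE(\vk f)+\theta\sprod{\vk f,\vk g}+\theta^2\EE(\vk g)$$
is minimal at $\theta=0$, so $\sprod{\vk f,\vk g}=0$. We claim that $\vk f$ itself is a finite sum of free paths.

\begin{itemize}
\item Let $s\ne t$. A path in $\HH$ that vanishes at $s$ is free, since adding its multiples to $\vk f$ preserves the ruin of $\II$. Likewise a path that vanishes at $t$ is free. The claim follows from
$$\vk f(x)=\frac{x-s}{t-s}\,\vk f(x)+\frac{t-x}{t-s}\,\vk f(x),\qquad x\in[0,L].$$
\item Let $s=t$. Then $f_i(t)\ge a_i+b_it$ for all $i\in\II\cup\JJ$, hence for at least $k+1$ indices. Changing one component of $\vk f$ leaves at least $k$ of these inequalities intact. So every path in $\HH$ with at most one non-zero component is free, and $\vk f$ is a sum of $d$ such paths.
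\end{itemize}
Therefore $\sprod{\vk f,\vk f}=0$, which contradicts $\EE(\vk f)=r(F)>0$. \QED

\subsection{Proof of Theorem \ref{main}}
We use Schilder's theorem, see \cite{Sch} or \cite[Thm 5.2.3]{DZ}, in the following form, which allows a vanishing drift. Its proof is recalled in Section \ref{APP}.

\begin{lem}\label{schilder}
Let $\vk m\in\R^d$ and $\vk Y_v(t)=(\vk W(t)-\vk m t)/v$ for $t\in[0,L]$. For every closed $G\subset\CC$,
$$-r(G^\circ)\le\liminf_{v\to\infty}\frac{\ln\pk{\vk Y_v\in G}}{v^2}\le\limsup_{v\to\infty}\frac{\ln\pk{\vk Y_v\in G}}{v^2}\le-r(G).$$
\end{lem}

A path in $F\setminus D$ lies in exactly one of the sets $F_\II$, so
$$0\le\sum_\II\pk{\vk Y_v\in F_\II}-\pk{\vk Y_v\in F}\le N\,\pk{\vk Y_v\in D}.$$
Under the assumption of Lemma \ref{gap} we may fix $0<\nu<r(D)-r(F)$. Lemma \ref{schilder}, applied to $F$ and to $D$, then gives as $v\to\infty$
\begin{align}
\pk{\vk Y_v\in F}&=e^{-(r(F)+o(1))v^2},\label{rate}\\
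\sum_\II\pk{\vk Y_v\in F_\II}&=\bigl(1+O(e^{-\nu v^2})\bigr)\pk{\vk Y_v\in F}.\label{sum}
\end{align}
We now choose $L,\vk b,\vk m$ and $v$ for each time horizon.

\medskip
\underline{\bf Case $T<\infty$.} Take $L=T$, $\vk b=\vk 0$, $\vk m=\vk c$ and $v=u$. Lemma \ref{gap} applies, and
$$\pk{\vk Y_v\in F_\II}=\psi_\II(0,T,\vk a_\II u),\qquad\pk{\vk Y_v\in F}=\psi_k(0,T,\vk a u).$$
Thus \eqref{sum} proves the assertion for $S=0$.

The time change $\vk f\mapsto\vk f(T\,\cdot)$ maps the set $F$ for $L=T$ onto the set $F$ for $L=1$, and it multiplies the energy by $T$. By \eqref{rate} there is therefore a constant $\kappa>0$, not depending on $T$, such that
\begin{equation}\label{kappa}
\psi_k(0,T,\vk a u)=e^{-(\kappa/T+o(1))u^2}\qquad\text{for each }T\in(0,\infty).
\end{equation}
For $0<S<T$ it follows that $\psi_k(0,S,\vk a u)/\psi_k(0,T,\vk a u)=O(e^{-\nu u^2})$, after decreasing $\nu$ if necessary. Now \eqref{sandwich} with $T'=T$ proves part i).

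\medskip
\underline{\bf Case $T=\infty$.} Take $\vk b=\vk c$, $\vk m=\vk 0$ and $v=\sqrt u$. Lemma \ref{gap} applies for every $L$. The process $\vk Y_v$ has the law of $t\mapsto\vk W(ut)/u$, so
$$\pk{\vk Y_v\in F_\II}=\psi_\II(0,Lu,\vk a_\II u),\qquad\pk{\vk Y_v\in F}=\psi_k(0,Lu,\vk a u)=:q(u).$$
Let $r_1$ be the value of $r(F)$ for $L=1$. Fix $L\ge1$ so large that
$$c_i(a_i+c_iL/2)\ge(r_1+1)\Sigma_{ii}\qquad\text{whenever }c_i>0.$$
By assumption every group $\II$ contains an index $i$ with $c_i>0$. For this index, \eqref{one} yields
$$\psi_\II(Lu,\infty,\vk a_\II u)\le\pk{\exists t\ge0:\ W_i(t)-c_it/2\ge(a_i+c_iL/2)u}\le e^{-(r_1+1)u}.$$
Combining this bound with \eqref{sum}, and with \eqref{sandwich} for $T'=Lu$, we get for large $u$
\begin{align*}
q(u)-\psi_k(0,S,\vk a u)\le\psi_k(S,\infty,\vk a u)&\le\sum_\II\psi_\II(0,\infty,\vk a_\II u)\\
&\le\bigl(1+O(e^{-\nu u})\bigr)q(u)+Ne^{-(r_1+1)u}.
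\end{align*}
By \eqref{rate} we have $q(u)\ge\psi_k(0,u,\vk a u)=e^{-(r_1+o(1))u}$. The term $\psi_k(0,S,\vk a u)$ vanishes if $S=0$. If $S>0$, it equals $e^{-(\kappa/S+o(1))u^2}$ by \eqref{kappa}, since the assumption of part ii) at $t=0$ is that of part i). Hence, after decreasing $\nu$ if necessary, both ends of the last display equal $(1+O(e^{-\nu u}))q(u)$. This proves part ii). \QED

\section{Appendix}\label{APP}

The arguments in this section are classical. The first is the usual proof of Schilder's theorem by a shift and a polygonal approximation, cf.\ \cite{Var}.

\medskip
{\bf Proof of Lemma} \ref{schilder}: For any fixed $\delta>0$ we have $\|\vk Y_v-\vk W/v\|\le\delta$ once $v$ is large.

For the lower bound, let $\vk f\in G^\circ\cap\HH$, and choose $\delta>0$ so that the closed ball of radius $2\delta$ about $\vk f$ lies in $G$. Put $\xi=\int_0^L\vk f'(t)^\top\Sigma^{-1}d\vk W(t)$. By the Cameron--Martin formula, for large $v$,
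$$\pk{\vk Y_v\in G}\ge\pk{\|\vk W-v\vk f\|\le\delta v}=e^{-v^2\EE(\vk f)}\,\mathbb{E}\left\{e^{-v\xi}\,\mathbb{I}_{\{\|\vk W\|\le\delta v\}}\right\}.$$
Since $\vk W$ and $-\vk W$ have the same law, $e^{-v\xi}$ may be replaced by $\cosh(v\xi)\ge1$. The expectation is thus at least $\pk{\|\vk W\|\le\delta v}$, which tends to $1$. Optimising over $\vk f$ gives the lower bound.

For the upper bound we may assume that $G\ne\emptyset$ and $r(G)>0$. Let $0<\rho<r(G)$. The compact set $K_\rho$ does not meet the closed set $G$, so their distance exceeds $2\delta$ for some $\delta>0$. Let $\vk W^{(n)}$ be the piecewise linear interpolation of $\vk W$ at the points $jL/n$, $0\le j\le n$. For large $v$,
$$\pk{\vk Y_v\in G}\le\pk{\EE(\vk W^{(n)})>\rho v^2}+\pk{\|\vk W-\vk W^{(n)}\|>\delta v}.$$
The random variable
$$2\EE(\vk W^{(n)})=\frac nL\sum_{j=1}^n\sum_{i=1}^d\bigl(B_i(jL/n)-B_i((j-1)L/n)\bigr)^2$$
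is chi-square with $nd$ degrees of freedom, so the first term equals $e^{-(\rho+o(1))v^2}$. On the second event, some $W_i$ moves on one of the $n$ grid intervals by more than $\delta v/2$ from its value at the left endpoint. By the reflection principle, this has probability at most
$$2nd\exp\left(-\frac{n\delta^2v^2}{8L\max_i\Sigma_{ii}}\right),$$
which is $O(e^{-\rho v^2})$ for a sufficiently large fixed $n$. Letting $\rho\uparrow r(G)$ completes the proof. \QED

\medskip
The last lemma reconciles the strict and the weak inequalities in the definitions of $\psi_k$ and $\psi_\II$.

\begin{lem}\label{strict}
Let $\vk X(t)=\vk W(t)-\vk c t$, $\vk u\in\R^d$ and $0\le S<T\le\infty$. For every group $\II$, the events $\{\exists t\in[S,T]:\vk X_\II(t)\ge\vk u_\II\}$ and $\{\exists t\in[S,T]:\vk X_\II(t)>\vk u_\II\}$ differ by a null set.
\end{lem}

{\bf Proof of Lemma} \ref{strict}: As $n\to\infty$,
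$$\pk{\vk X(1/n)>\vk 0}=\pk{\vk W(1)>\vk c/\sqrt n}\to\pk{\vk W(1)>\vk 0}>0.$$
So the event that $\vk X(1/n)>\vk 0$ for infinitely many $n$ has positive probability, and by Blumenthal's zero--one law it has probability one.

Let $\tau=\inf\{t\ge S:\vk X_\II(t)\ge\vk u_\II\}$. By the strong Markov property, almost surely on $\{\tau<T\}$ we have $\vk X_\II(\tau+1/n)>\vk u_\II$ for infinitely many $n$, so the second event occurs. On $\{\tau=T<\infty\}$ the inequalities at time $T$ are almost surely strict, because no $X_i(T)$ has an atom. \QED

\end{document}
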